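\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}[1]{L^{#1}_{\mathrm{rad}}L^2_{\mathrm{ang}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\title{Carleson operators and turning points:\\
the maximal disc multiplier in mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximal spherical summation operator, with the supremum taken separately in
each degree of the spherical harmonic expansion, is bounded on $\LL p(\R^n)$ for
$2n/(n+1)<p<2n/(n-1)$ and is of restricted weak type at both endpoints. For
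functions in $L^2(\R^n)$, one logarithm of angular regularity implies almost
everywhere convergence.
\end{abstract}

\section{Introduction}

It is not known, in any dimension $n\ge2$, whether the spherical partial integrals
\[
T_Rf(x)=\frac1{(2\pi)^n}\int_{|\xi|\le R}\widehat f(\xi)e^{ix\cdot\xi}\,d\xi,
\qquad \widehat f(\xi)=\int_{\R^n}e^{-ix\cdot\xi}f(x)\,dx,
\]
converge almost everywhere for every $f\in L^2(\R^n)$. For $n=1$ this is
Carleson's theorem \cite{Ca,Hu}. In higher dimensions Carbery and Soria
\cite{CS} proved convergence when
\begin{equation}\label{logsob}
\int_{\R^n}\log^2(2+|\xi|)\,|\widehat f(\xi)|^2\,d\xi<\infty ;
\end{equation}
see \cite{Car} for a recent survey. For $p\ne2$, C.~Fefferman \cite{Fe} showed
that even a single $T_R$ is unbounded on $L^p(\R^n)$.

Radial functions behave much better. Put
\[
p_0=\frac{2n}{n+1},\qquad p_1=\frac{2n}{n-1}.
\]
On radial functions $T_R$ is bounded in $L^p$ exactly when $p_0<p<p_1$
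\cite{He}. At the endpoints it is of restricted weak type \cite{Ch,Ro}, but not
of weak type \cite{KT}. The same positive results hold for $\sup_R|T_Rf|$, by the
work of Kanjin \cite{Ka}, Prestini \cite{Pr}, and Romera and Soria \cite{RS}.

To reach general functions, write
$[f](r)=\big(\int_{S^{n-1}}|f(r\theta)|^2d\theta\big)^{1/2}$, and let $\LL p$ be
the space of those $f$ with $[f]\in L^p(r^{n-1}dr)$. The Lorentz versions
$\LL{p,1}$ and $\LL{p,\infty}$ are defined in the same way. C\'ordoba \cite{Co1}
and Mockenhaupt \cite{Mo} proved that
\begin{equation}\label{CM}
T_R\text{ is bounded on }\LL p\text{ if and only if }p_0<p<p_1,
\end{equation}
and C\'ordoba gave a simpler proof in \cite{Co2}. The theorem has been extended
to radial weights \cite{CRS,DMOS} and to radial multipliers of bounded variation
\cite{CL}. These results treat one radius $R$ at a time. The maximal and endpoint
estimates that we know of concern radial functions or Hankel transforms of a
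fixed order.

\medskip

Here we prove a maximal form of \eqref{CM} which includes the endpoints. Let
$f=\sum_{k\ge0}f_k$, where $f_k(r\,\cdot)$ is the component of $f(r\,\cdot)$ in
the spherical harmonics of degree $k$, and set
\[
T^*f(x)=\Big(\sum_{k\ge0}\,\sup_{R>0}|T_Rf_k(x)|^2\Big)^{1/2}.
\]
Since $T_R$ preserves the degree, $\sup_R[T_Rf]\le[T^*f]$.
Theorem~\ref{main} states that
\begin{align*}
\|T^*f\|_{\LL p}&\lesssim\|f\|_{\LL p}&&\text{for }p_0<p<p_1,\\
\|T^*f\|_{\LL{p,\infty}}&\lesssim\|f\|_{\LL{p,1}}&&\text{for }p=p_0\text{ and }p=p_1 .
\end{align*}
(Implicit constants may depend on the dimension, the exponent and the weight
under discussion, but never on the order $\nu$ of a Bessel function. We write
$A\approx B$ if $A\lesssim B\lesssim A$. The uncentred Hardy--Littlewood
maximal operator on $\R$ is denoted by $M$, and functions on $(0,\infty)$ are
extended by zero.)

In particular, for every $f\in L^p(\R^n)$ with $2\le p<p_1$,
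\[
\lim_{R\to\infty}\int_{S^{n-1}}|T_Rf(r\theta)-f(r\theta)|^2\,d\theta=0
\qquad\text{for almost every }r>0 .
\]

Already for $p=2$ this requires a Carleson theorem for the Hankel transform that
is uniform in the order $\nu$. The obstacle is the turning point $r=\nu/R$ of
$J_\nu(Rr)$. It moves with $R$, so the supremum can place it at the point where
the operator is evaluated. Size estimates for Bessel functions, which suffice in
\cite{Co2}, then lose a factor $\nu^{1/6}$.

We use the variable $r^2$, in which the origin plays the same role as any other
turning point. The part of the kernel near the diagonal is a Carleson operator
with curved phases. We bound it in Section~2 by means of the theorem of Becker,
van Doorn, Jamneshan, Srivastava and Thiele \cite{BDJST}. The rest of the kernel
is a sum of pieces that are pointwise $O(2^{l/4}Mg)$ and have $L^2$ norm
$O(2^{-l/4})$. Balancing these two bounds gives the endpoints.

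\medskip

The strongest statement one could hope for is that $\sup_R|T_Rf(x)|$ itself is
bounded on $\LL p$ for $p_0<p<p_1$. For $p=2$ this would solve the problem with
which we began, and we neither prove nor disprove it. We do prove, in
Theorem~\ref{pointwise}, that for $p=2$ it holds with one logarithm in the
angular variables:
\[
\int_{\R^n}\sup_{R>0}|T_Rf|^2\lesssim\sum_{k\ge0}\log^2(2+k)\,\|f_k\|_2^2 .
\]
No radial regularity is required, and for compactly supported $f$ the right side
is finite whenever \eqref{logsob} holds.

\section{A Carleson operator with turning points}

Fix $\nu\ge0$. For $\lambda>0$ and real $y\neq0$ define
\begin{equation}\label{omega}
\omega_\lambda(y)=\frac14\int_0^\lambda\frac{d\kappa}{|\kappa y-\nu^2|^{1/2}}
=\frac{\sgn(\lambda y-\nu^2)|\lambda y-\nu^2|^{1/2}+\nu}{2y}.
\end{equation}
Let $\vartheta_\lambda(y)=\int_0^y\omega_\lambda$, and consider
\[
\mathcal Cg(x)=\sup_{\lambda>0}\ \sup_{0<r_1<r_2}
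\Big|\int_{r_1<|x-y|<r_2}e^{i\vartheta_\lambda(y)}g(y)\,\frac{dy}{x-y}\Big| .
\]

\begin{theorem}\label{carleson}
If $w\in A_2(\R)$, then $\|\mathcal Cg\|_{L^2(w)}\le C\|g\|_{L^2(w)}$. The
constant depends only on the $A_2$ constant of $w$, and not on $\nu$.
\end{theorem}

We use the following case of \cite[Theorem 1.1]{BDJST}. Let $\Theta$ be a family
of continuous real functions on $\R$ that vanish at $0$. Suppose that each bounded
open interval $B$ carries a metric $d_B$ on $\Theta$, and that for some integer
$a\ge4$:
\begin{itemize}
\item[(a)] the oscillation of $\vartheta-\vartheta'$ on $B$ is at most
$d_B(\vartheta,\vartheta')$;
\item[(b)] $d_B\le d_{B'}$ if $B\subset B'$, and $2d_B\le d_{B'}$ if in addition
$|B'|=2^a|B|$;
\item[(c)] $d_{B'}\le2^ad_B$ if $|B'|=2|B|$ and $B'$ contains the centre of $B$;
\item[(d)] every $d_B$-ball of radius $2r$ is covered by at most $2^a$ balls of
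radius $r$;
\item[(e)] for every Lipschitz function $\varphi$ supported on $B$,
\[
\Big|\int_Be^{i(\vartheta-\vartheta')}\varphi\Big|\le
2^a|B|\Big(\sup_B|\varphi|+\tfrac12|B|\Lip_B\varphi\Big)
\big(1+d_B(\vartheta,\vartheta')\big)^{-1/a}.
\]
\end{itemize}
Let $\mathcal C_\Theta$ be defined like $\mathcal C$, with the supremum over
$\Theta$. Then for $1<p\le2$, all Borel sets $E,F$ and all $|g|\le\chi_F$,
\[
\int_E\mathcal C_\Theta g\le C_{a,p}|E|^{1-1/p}|F|^{1/p}.
\]
The theorem in \cite{BDJST} allows general kernels, and assumes that their
nontangential maximal truncation has $L^2$ norm at most $2^{a^3}$. For $1/(x-y)$
and large $a$ this follows from Cotlar's inequality.

\begin{proof}[Proof of Theorem~\ref{carleson}]
Take $\Theta=\{\vartheta_\lambda\}$ and
$d_B(\vartheta_\lambda,\vartheta_{\lambda'})=\int_B|\omega_\lambda-\omega_{\lambda'}|$.
Then (a) is clear. Since $\omega_\lambda$ increases with $\lambda$, the map
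$\vartheta_\lambda\mapsto\int_B\omega_\lambda$ is an isometry onto an interval,
which gives (d).

For $\lambda>\lambda'$, the difference
\begin{equation}\label{super}
\omega(y):=\omega_\lambda(y)-\omega_{\lambda'}(y)
=\frac14\int_{\lambda'}^\lambda\Big|y-\frac{\nu^2}\kappa\Big|^{-1/2}\frac{d\kappa}{\sqrt\kappa}
\end{equation}
is a positive superposition of the functions $|y-b|^{-1/2}$. We have
$\int_B|y-b|^{-1/2}dy\approx|B|(|B|+\dist(b,B))^{-1/2}$. Hence each of these
functions, and therefore $\omega$, satisfies
\begin{equation}\label{A1}
\frac1{|B|}\int_B\omega\lesssim\inf_B\omega,\qquad
\frac{|B|}{|B'|}\int_{B'}\omega\lesssim\int_B\omega
\lesssim\Big(\frac{|B|}{|B'|}\Big)^{1/2}\int_{B'}\omega\quad(B\subset B'),
\end{equation}
with absolute constants. This gives (b) and (c) for a large absolute $a$.

By \eqref{super}, $\omega$ is monotone to the left of $\nu^2/\lambda$ and to the
right of $\nu^2/\lambda'$. Between these points it equals
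$\big(\sqrt{\lambda y-\nu^2}+\sqrt{\nu^2-\lambda'y}\big)/(2y)$. The numerator is
concave, so there the superlevel sets of $\omega$ are intervals. Thus $\R$ is the
union of at most four intervals on which $\omega$ is monotone. By van der Corput's
lemma and \eqref{A1}, every subinterval $J$ of $B$ satisfies
\[
\Big|\int_Je^{i(\vartheta_\lambda-\vartheta_{\lambda'})}\Big|
\lesssim\min\Big(|B|,\frac1{\inf_B\omega}\Big)
\lesssim\frac{|B|}{1+d_B(\vartheta_\lambda,\vartheta_{\lambda'})} .
\]
Integration by parts against $\varphi$ gives (e). By the quoted theorem and
interpolation, $\mathcal C$ is bounded on $L^p(\R)$ for $1<p<2$, uniformly in $\nu$.

To introduce the weight, let $Q$ be an interval and $x,x'\in Q$. We claim that
\[
\mathcal C(g\chi_{\R\setminus3Q})(x')\le\mathcal Cg(x)+C\,Mg(x).
\]
Indeed, compare an integral on the left with the integral centred at $x$ that has
the same $\lambda$ and the radii $\max(r_i,4|Q|)$. The kernels differ by
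$O(|Q|/|x-y|^2)$. The domains differ by boundedly many intervals of length
$O(|Q|)$, at distance at least $|Q|$ from $x$ and $x'$. Both errors are $O(Mg(x))$.

Lerner's theorem \cite[Theorem 4.2]{Le} applies to any sublinear operator
$\mathcal T$ such that $\mathcal T$ and
$g\mapsto\sup_{Q\ni x}\|\mathcal T(g\chi_{\R\setminus3Q})\|_{L^\infty(Q)}$ are of
weak type $(p,p)$. For compactly supported $g$ it bounds $|\mathcal Tg|$ by a
constant times $\sum_Q(|Q|^{-1}\int_Q|g|^p)^{1/p}\chi_Q$, where $Q$ runs over a
sparse family. We have checked these hypotheses for $\mathcal C$ and every
$1<p<2$. Such sparse operators are bounded on $L^2(w)$ when $w\in A_{2/p}$
\cite[\S4]{Le}. Finally, $w\in A_{2/p}$ for some $p>1$, with $p$ and the constant
controlled by the $A_2$ constant of $w$ \cite{GR}.
\end{proof}

\section{The maximal disc multiplier}

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{itemize}
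\item[(i)] $T^*$ is bounded on $\LL p(\R^n)$ if and only if $p_0<p<p_1$.
\item[(ii)] For $p=p_0$ and $p=p_1$, $T^*$ is bounded from $\LL{p,1}$ to
$\LL{p,\infty}$.
\item[(iii)] If $w^2\in A_2(0,\infty)$ and $f\in L^2(\R^n)$, then
\[
\int_{\R^n}(T^*f)^2\,w(|x|^2)\,dx\lesssim\int_{\R^n}|f|^2\,w(|x|^2)\,dx .
\]
\end{itemize}
\end{theorem}

The ``only if'' part of (i) follows from \eqref{CM}. In (ii), $\LL{p,1}$ cannot be
replaced by $\LL p$, even for $T_1$ on radial functions. At $p_0$ this is the
result of \cite{KT}. At $p_1$ it follows by duality, because the kernel of $T_1$
is not in $L^{p_0}$.

The kernel of $T_R$ is $O_R((1+|x|)^{-(n+1)/2})$, and the domain spaces in (i) and
(ii) embed in $L^1((1+|x|)^{-(n+1)/2}dx)$. So $T_Rf$ and $T_Rf_k$ are absolutely
convergent convolutions. By Fatou's lemma we may assume that $[f]$ is bounded and
has compact support.

\medskip

For $\nu\ge0$ and $t>0$ put $u(t)=J_\nu(\sqrt t)$ and $v(t)=2tu'(t)$. Bessel's
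equation becomes
\begin{equation}\label{ode}
2tu'=v,\qquad 2tv'=-q\,u,\qquad\text{where } q(t)=t-\nu^2 .
\end{equation}
Differentiating $u(\kappa X)v(\kappa Y)-v(\kappa X)u(\kappa Y)$ in $\kappa$ gives
Lommel's formula
\begin{equation}\label{kernel}
K(X,Y):=\frac14\int_0^1u(\kappa X)u(\kappa Y)\,d\kappa
=\frac{u(X)v(Y)-v(X)u(Y)}{2(X-Y)} .
\end{equation}
For functions on $(0,\infty)$ define
\[
S^\nu_\lambda g(x)=\int_0^\infty\lambda K(\lambda x,\lambda y)g(y)\,dy,\qquad
S^\nu_*g=\sup_{\lambda>0}|S^\nu_\lambda g| .
\]
Let $\nu_k=k+(n-2)/2$ and $g_{k,\theta}(r^2)=r^{(n-2)/2}f_k(r\theta)$. On
spherical harmonics of degree $k$ the Fourier transform acts through the Hankel
transform of order $\nu_k$ \cite[Ch.~IV]{SW}. Therefore
\[
r^{(n-2)/2}\,T_Rf_k(r\theta)=S^{\nu_k}_{R^2}g_{k,\theta}(r^2).
\]
Consequently, for every function $w\ge0$ on $(0,\infty)$,
\begin{equation}\label{reduce}
\begin{split}
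\int_{\R^n}(T^*f)^2w(|x|^2)\,dx
&=\frac12\sum_k\int_{S^{n-1}}\|S^{\nu_k}_*g_{k,\theta}\|_{L^2(w)}^2\,d\theta,\\
\int_{\R^n}|f|^2w(|x|^2)\,dx
&=\frac12\sum_k\int_{S^{n-1}}\|g_{k,\theta}\|_{L^2(w)}^2\,d\theta .
\end{split}
\end{equation}
We thus need scalar $L^2$ estimates for $S^\nu_*$ that are uniform in $\nu$.

The width of the transition region around $t=\nu^2$, and the regularized distance
to that point, are
\[
\delta=(1+\nu)^{4/3},\qquad d(t)=|q(t)|+\delta .
\]
Note that $\delta\ge1$ and $\nu^2\le\delta^{3/2}$, so that
\begin{equation}\label{action}
t\,q^{-3/2}=q^{-1/2}+\nu^2q^{-3/2}\le2(\delta/q)^{1/2}\qquad\text{when }q\ge\delta .
\end{equation}
The next lemma is a form of the classical Liouville--Green approximation. We prove
it because we need the phase as well as the size.

\begin{lemma}\label{bessel}
The following statements hold uniformly in $\nu\ge0$.
\begin{itemize}
\item[(i)] $|u|\lesssim d^{-1/4}$ and $|v|\lesssim d^{1/4}$ on $(0,\infty)$.
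\item[(ii)] $\delta^{1/4}|u|+\delta^{-1/4}|v|\lesssim(\delta/d)^2$ and
$K(t,t)\lesssim1/d(t)$ when $q\le6\delta$.
\item[(iii)] When $q\ge\delta$ we can write $q^{1/4}u-iq^{-1/4}v=c\,e^{i\phi}$,
where $\phi$ is real and
\[
\phi'=\frac{\sqrt q}{2t},\qquad |c|\lesssim1,\qquad|c'|\lesssim\frac1q,\qquad
\big|c-\sqrt{2/\pi}\big|\lesssim t\,q^{-3/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (iii). Let $z=q^{1/4}u-iq^{-1/4}v$, let $\phi$ be a primitive of
$\sqrt q/(2t)$, and put $c=ze^{-i\phi}$. By \eqref{ode}, $z'=i\phi'z+\bar z/(4q)$.
Hence
\[
c'=\frac{\bar c\,e^{-2i\phi}}{4q}=ih\,\bar c\,(e^{-2i\phi})',
\qquad h=\tfrac14\,t\,q^{-3/2}.
\]
By \eqref{action}, $h$ decreases to $0$, $h\le\frac12$, and
$\int_t^\infty h/q\le2h(t)$. The function $b=c-ih\bar c\,e^{-2i\phi}$ satisfies
$|b-c|\le h|c|\le\frac12|c|$ and
\[
b'=-ih'\bar c\,e^{-2i\phi}-\frac{ihc}{4q},\qquad\text{so}\qquad
|b'|\le2\Big(|h'|+\frac h{4q}\Big)|b| .
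\]
The last coefficient has integral at most $3h(t)$ over $(t,\infty)$. By Gronwall's
inequality $b$ has a limit $c_\infty$ at infinity, with $|b|\lesssim|c_\infty|$
and $|b-c_\infty|\lesssim h|c_\infty|$. The same bounds then hold for $c$. The
asymptotics of $J_\nu$ and $J_\nu'$ for fixed $\nu$ \cite[Ch.~VII]{Wa} give
$|c_\infty|=\sqrt{2/\pi}$, and we choose the additive constant in $\phi$ so that
$c_\infty>0$.

If $\nu<5$, then (ii) concerns a bounded range of $t$ and follows from the power
series. Let $\nu\ge5$, so that $\delta\le\nu^2/2$ and $\nu^2\approx\delta^{3/2}$.
For $|q|\le6\delta$ and $t\ge\nu^2/2$, the vector $(\delta^{1/4}u,\delta^{-1/4}v)$
solves a linear system with coefficients $O(1/\delta)$. It is bounded at
$q=\delta$ by (iii), and hence it is bounded for $-\delta\le q\le6\delta$.

On $(0,\nu^2]$ the functions $u$ and $v$ are positive and increasing. This is true
near $0$, and it persists by \eqref{ode}. For $t<\nu^2$ and $t_1=(t+\nu^2)/2$,
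integration of \eqref{ode} therefore gives
\[
\frac{q(t)^2}{4\nu^2}\,u(t)\le v(\nu^2)\lesssim\delta^{1/4},\qquad
\frac{|q(t)|}{4\nu^2}\,v(t)\le u(t_1).
\]
Thus $u\lesssim\delta^{-1/4}(\delta/|q|)^2$ and $v\lesssim\delta^{1/4}(\delta/|q|)^3$,
which completes the first bound in (ii). It follows that
\[
K(t,t)=\frac1{4t}\int_0^tu^2\lesssim\frac{\delta^{7/2}}t\int_0^td^{-4}.
\]
If $t\le\nu^2/2$, then $d\approx\delta^{3/2}$ on $(0,t)$, and this is
$O(\delta^{-5/2})$. Otherwise it is $O(\delta^2d(t)^{-3})$. In both cases it is
$O(1/d(t))$. Finally, (i) follows from (ii) and (iii).
\end{proof}

For a fixed order, Prestini \cite{Pr} dominated $S^\nu_*$ pointwise by classical
operators. The following is a uniform substitute for her inequality.

\begin{proposition}\label{domination}
For each $\nu\ge0$ there are sublinear operators $N_l$, $l\ge0$, such that
\begin{equation}\label{Nl}
N_lg\lesssim2^{l/4}Mg,\qquad\|N_lg\|_2\lesssim2^{-l/4}\|g\|_2,
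\end{equation}
and, for every real-valued $g\in L^2(0,\infty)$,
\[
S^\nu_*g\lesssim\mathcal C(y^{-i\nu/2}g)+Mg+\sum_{l\ge0}N_lg .
\]
\end{proposition}

\begin{proof}
Fix $x,\lambda>0$, and put $X=\lambda x$ and $G(Y)=g(Y/\lambda)$. Then
\[
S^\nu_\lambda g(x)=\int_0^\infty K(X,Y)G(Y)\,dY,\qquad MG(X)=Mg(x).
\]
Let $\eta$ be the power of two with $d(X)\le\eta<2d(X)$. When no argument is shown,
$q$ means $q(Y)$. Choose a smooth $\psi\ge0$, supported in $[\frac12,2]$, with
$\sum_{i\in\mathbb Z}\psi(2^{-i}z)=1$ for $z>0$, and set
\[
D_l=2^{l+4}\eta,\qquad\psi_\infty(Y)=\sum_{l\ge0}\psi(q/D_l).
\]
Thus $\psi_\infty=0$ for $q\le8\eta$ and $\psi_\infty=1$ for $q\ge16\eta$. We split
the integral into the part where $|Y-X|<\eta/8$ (Cases 1 and 2), the part with the
factor $\psi_\infty$ (Case 4), and the remainder (Case 3).

\medskip
\noindent{\bf Case 1:} $|Y-X|<\eta/8$ and $q(X)\le4\delta$.

Here $q(Y)\le6\delta$ and $d(Y)\approx\eta$. By \eqref{kernel}, the Cauchy--Schwarz
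inequality and Lemma~\ref{bessel}(ii),
\[
|K(X,Y)|\le K(X,X)^{1/2}K(Y,Y)^{1/2}\lesssim1/\eta .
\]
The contribution is $O(Mg(x))$.

\medskip
\noindent{\bf Case 2:} $|Y-X|<\eta/8$ and $q(X)>4\delta$.

Now $q\ge\delta$ and $q\approx\eta$ throughout the interval. With $z=ce^{i\phi}$ we
have $u=q^{-1/4}\operatorname{Re}z$ and $v=-q^{1/4}\operatorname{Im}z$. Both
$(q(Y)/q(X))^{1/4}-1$ and $c(Y)-c(X)$ are $O(|X-Y|/\eta)$. Therefore
\[
K(X,Y)=\frac{\operatorname{Im}\big(z(X)\overline{z(Y)}\big)}{2(X-Y)}+O\Big(\frac1\eta\Big)
=|c(X)|^2\,\frac{\sin(\phi(X)-\phi(Y))}{2(X-Y)}+O\Big(\frac1\eta\Big).
\]
By \eqref{omega}, $\phi(\lambda y)-\vartheta_\lambda(y)+\frac\nu2\log y$ is constant
in $y$ on this interval. Since $g$ is real, the contribution is
$O\big(\mathcal C(y^{-i\nu/2}g)(x)+Mg(x)\big)$.

\medskip
\noindent{\bf Case 3:} $|Y-X|\ge\eta/8$ and $q\le16\eta$.

No cancellation is needed here. If $q<-16\eta$, then $|X-Y|\approx|q|$, and
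Lemma~\ref{bessel}(i),(ii) gives $|K|\lesssim\eta^{1/4}|q|^{-5/4}$. This contributes
$O(Mg(x))$.

If $|q|\le16\eta$, then $|K|\lesssim\eta^{-3/4}|q|^{-1/4}$. Decompose by means of
the intervals $J_l=\{Y:|q|\le2^{4-l}\eta\}$, whose concentric dilates $2^lJ_l$
contain $X$. The contribution is at most a constant times
\[
\sum_{l\ge0}2^{-3l/4}M_lg(x),\qquad\text{where}\quad
M_lg(x)=\sup\Big\{\frac1{|J|}\int_J|g|\;:\;x\in2^lJ\Big\}.
\]
We have $M_lg\le2^lMg$, and $\|M_lg\|_2\lesssim2^{l/2}\|g\|_2$ by
Lemma~\ref{sets}(i) in the Appendix. So $2^{-3l/4}M_l$ satisfies \eqref{Nl}.

\medskip
\noindent{\bf Case 4:} the part with the factor $\psi_\infty$.

For $q\ge8\eta$ we have $Y-X\approx q$. Lemma~\ref{bessel} and \eqref{action} give
\[
K(X,Y)=\frac{u(X)}{\sqrt{2\pi}}\,\frac{q^{1/4}\sin\phi(Y)}{Y-X}
+O\big(\eta^{1/4}q^{-5/4}\big).
\]
The error contributes $O(Mg(x))$. The main term is bounded by a constant times
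$\sum_lA_lg(x)$, where
\[
A_lg(x)=\sup_{\lambda>0}\ \eta^{-1/4}
\Big|\int\psi(q/D_l)\,\frac{q^{1/4}e^{i\phi(Y)}}{Y-X}\,G(Y)\,dY\Big| .
\]
Taking absolute values gives $A_lg\lesssim2^{l/4}Mg$. We may thus take
$N_l=2^{-3l/4}M_l+A_l$, once we show that
\begin{equation}\label{Al}
\|A_lg\|_2\lesssim2^{-l/4}\|g\|_2 .
\end{equation}
Fix $l$ and write $D=D_l$. We split the supremum into two parts.

Suppose first that $d(X)\ge\nu^2/2$. Then $2^lX\le3\cdot2^l\eta\le D$, and the
integrand is supported in $Y\le3D$. The expression is therefore
\[
\lesssim\frac{2^{l/4}}D\int_0^{3D}|G|\lesssim2^{l/4}Mg(2^lx),
\]
and this function of $x$ has $L^2$ norm $O(2^{-l/4}\|g\|_2)$.

Suppose now that $d(X)<\nu^2/2$. Then
\begin{equation}\label{window}
\delta\le\eta<\nu^2,\qquad|\log(\lambda x/\nu^2)|\le2\eta/\nu^2 .
\end{equation}
Since $|q(X)|\le D/16$, we can expand $(Y-X)^{-1}=\sum_{m\ge0}q(X)^mq^{-m-1}$. The
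functions $\psi(z)z^{-m-3/4}$ have $C^2$ norm $O(4^m)$, while
$|q(X)/D|^m\le16^{-m}$. It is therefore enough to prove that
\begin{equation}\label{goal}
\sum_\eta\eta^{-1/2}D^{-3/2}\int_0^\infty\sup_\lambda
\Big|\int\beta(q/D)e^{i\phi(Y)}g(Y/\lambda)\,dY\Big|^2dx\lesssim2^{-l/2}\|g\|_2^2
\end{equation}
whenever $\beta$ is supported in $[\frac12,2]$ and $\|\beta\|_{C^2}\le1$. Here
$\eta$ is dyadic, $D=2^{l+4}\eta$, and $\eta$ and $\lambda$ are subject only to
\eqref{window}.

The inner integral is a convolution in logarithmic coordinates. Put
$\tilde g(\sigma)=e^{\sigma/2}g(e^\sigma)$, so that $\|\tilde g\|_2=\|g\|_2$, and
\[
\Psi_D(\zeta)=e^{\zeta/2}\beta\big(q(e^\zeta)/D\big)e^{i\phi(e^\zeta)},\qquad
V_D(\sigma)=\int_\R\Psi_D(\zeta)\tilde g(\sigma+\zeta)\,d\zeta .
\]
For $\lambda=e^{-\sigma}$ the inner integral equals $e^{-\sigma/2}V_D(\sigma)$. If
$x=\nu^2e^{\sigma_0}$, then \eqref{window} says that $\sigma$ lies in the interval
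$J$ with centre $\sigma_0$ and length $4\eta/\nu^2\le4$. As
$|J|^{-1}\le\nu^2/\delta\le D^{1/2}$, we have
\[
\sup_J|V_D|^2\le\frac1{|J|}\int_J|V_D|^2+2\int_J|V_DV_D'|
\lesssim D^{1/2}\int_J\big(|V_D|^2+D^{-1}|V_D'|^2\big).
\]
Now integrate with respect to $dx=\nu^2e^{\sigma_0}d\sigma_0$, using
$e^{\sigma_0-\sigma}\approx1$. The left side of \eqref{goal} is at most a constant
times
\[
\sum_\eta\Big(\frac\eta D\Big)^{1/2}D^{-1/2}\int_\R\big(|V_D|^2+D^{-1}|V_D'|^2\big).
\]
Since $\eta/D=2^{-l-4}$, Plancherel's theorem reduces \eqref{goal} to
\begin{equation}\label{mellin}
\sum_{D\ge16\delta\text{ dyadic}}D^{-1/2}
\Big(|\widehat{\Psi_D}(\tau)|^2+D^{-1}|\widehat{\Psi_D'}(\tau)|^2\Big)\lesssim1
\qquad(\tau\in\R).
\end{equation}

Let $\Lambda=\nu^2+D$ and $\Phi(\zeta)=\phi(e^\zeta)$. On the support of $\Psi_D$
we have $e^\zeta\approx\Lambda$ and
\[
\Phi'=\frac{\sqrt q}2\in\Big[\frac{D^{1/2}}{2\sqrt2},\frac{D^{1/2}}{\sqrt2}\Big],\qquad
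\Phi''=\frac{e^\zeta}{4\sqrt q}\approx\Lambda D^{-1/2}.
\]
By \eqref{action}, $\Lambda/D\lesssim D^{1/2}$. So both $\Psi_D$ and
$D^{-1/2}\Psi_D'$ are of the form $e^{i\Phi}$ times an amplitude whose supremum and
total variation are $O(\Lambda^{1/2})$. We apply van der Corput's lemma
\cite[Ch.~VIII]{St} to their Fourier transforms.

The second derivative test gives the bound $O(D^{1/4})$ for every $\tau$, so each
term in \eqref{mellin} is $O(1)$. We use this for the at most five values of $D$
with $D^{1/2}/4\le\tau\le D^{1/2}$. For all other $D$, the function $\Phi'-\tau$ is
monotone and $|\Phi'-\tau|\gtrsim D^{1/2}$. The first derivative test then gives
$O(\Lambda^{1/2}D^{-1/2})$, and the corresponding term is
\[
O(\Lambda D^{-3/2})=O\big((\delta/D)^{1/2}\big).
\]
These terms have a bounded sum. This proves \eqref{mellin}, and with it \eqref{Al}.
\end{proof}

\begin{corollary}\label{key}
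Let $E,F\subset(0,\infty)$ be measurable and $0<\eps\le1$. Suppose that
\begin{equation}\label{apart}
M\chi_F\le\eps\ \text{ on }E\qquad\text{or}\qquad M\chi_E\le\eps\ \text{ on }F .
\end{equation}
Then $\|S^\nu_*g\|_{L^2(E)}\lesssim\eps^{1/4}\|g\|_2$ for every $g$ supported in $F$,
uniformly in $\nu$.
\end{corollary}

\begin{proof}
We may assume that $g$ is real. By Theorem~\ref{carleson} and
Lemma~\ref{sets}(iii), the term with $\mathcal C$ in Proposition~\ref{domination}
obeys the stated bound. By Lemma~\ref{sets}(ii) and \eqref{Nl}, the other terms
have $L^2(E)$ norm at most a constant times
\[
\Big(\eps^{1/2}+\sum_{l\ge0}\min\big(2^{l/4}\eps^{1/2},2^{-l/4}\big)\Big)\|g\|_2
\lesssim\eps^{1/4}\|g\|_2 .\qedhere
\]
\end{proof}

Taking $\eps=1$ gives Carleson's theorem for the Hankel transform with a constant
independent of the order. The passage from $L^2$ estimates between sets to
vector-valued inequalities, which comes next, follows an idea of Bateman and
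Thiele \cite{BT}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d\mu=\frac12s^{(n-2)/2}ds$, which is $r^{n-1}dr$ in the variable $s=r^2$. Put
$H(s)=[T^*f](\sqrt s)$. By \eqref{reduce} and Corollary~\ref{key},
\begin{equation}\label{keyn}
\int_EH^2\,d\mu\lesssim\eps^{1/2}\|f\|_2^2
\end{equation}
whenever \eqref{apart} holds and $f$ is supported in $\{|x|^2\in F\}$.

To prove (ii), assume first that $[f](\sqrt s)\le\chi_F(s)$ with
$0<\mu(F)<\infty$. We claim that
\begin{equation}\label{rwt}
\mu\{H>\gamma\}\lesssim\gamma^{-p}\mu(F)\qquad(\gamma>0,\ p=p_0,p_1).
\end{equation}

Let $p=p_0$. If $\gamma\ge1$, the claim follows from \eqref{keyn} with $\eps=1$. If
$\gamma<1$, take $\eps=\gamma^{4/(n+1)}$ and $E=\{M\chi_F\le\eps\}$. By
Lemma~\ref{level} and \eqref{keyn},
\[
\mu\{H>\gamma\}\lesssim\big(\eps^{-n/2}+\gamma^{-2}\eps^{1/2}\big)\mu(F)
=2\gamma^{-p_0}\mu(F).
\]

Let $p=p_1$, and take $E\subset\{H>\gamma\}$ with $0<\mu(E)<\infty$. Split $F$ into
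the sets $F_i=F\cap\{2^{-i-1}<M\chi_E\le2^{-i}\}$, $i\ge0$, and split $f$
accordingly. Lemma~\ref{level} gives $\mu(F_i)\lesssim2^{in/2}\mu(E)$. Applying
\eqref{keyn} to each piece, we obtain
\[
\gamma\,\mu(E)^{1/2}\lesssim\sum_{i\ge0}2^{-i/4}\min\big(\mu(F),2^{in/2}\mu(E)\big)^{1/2}
\lesssim\mu(F)^{1/2}\Big(\frac{\mu(E)}{\mu(F)}\Big)^{1/(2n)}.
\]
For the last step, note that the terms increase geometrically as long as
$2^{in/2}\le\mu(F)/\mu(E)$, because $n\ge2$, and decrease geometrically afterwards.
Since $\frac12-\frac1{2n}=1/p_1$, this proves \eqref{rwt}.

For general $f$, decompose according to the sets $\{2^{i-1}<[f]\le2^i\}$. As
$L^{p,\infty}$ is normable, \eqref{rwt} gives (ii). Part (i) follows from (ii) by
the Marcinkiewicz interpolation theorem, applied to the sublinear map
$f\mapsto[T^*f]$ on $L^2(S^{n-1})$-valued functions of $r$.

For (iii), extend $w$ evenly to $\R$. Then $w\in A_2$, and $w^b\in A_2$ for some
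$b>2$ \cite{GR}. By \eqref{Nl}, $N_l$ has norm $O(2^{l/4})$ on $L^2(w^b)$ and
$O(2^{-l/4})$ on $L^2$. It is bounded by a sum of two suprema of moduli of linear
operators, each with these bounds, so we may linearize and interpolate with change
of measure \cite{SW2}. The resulting norm on $L^2(w)$ is $O(2^{-l(1-2/b)/4})$, which
is summable in $l$. Now apply Theorem~\ref{carleson}, Proposition~\ref{domination}
and \eqref{reduce}.
\end{proof}

\begin{corollary}
Let $f\in\LL p$ with $p_0<p<p_1$, or let $f\in\LL{p,1}$ with $p\in\{p_0,p_1\}$. Then
$[T_Rf-f](r)\to0$ as $R\to\infty$, for almost every $r$. In particular this holds
for $f\in L^p(\R^n)$, $2\le p<p_1$.
\end{corollary}

\begin{proof}
Schwartz functions are dense in these spaces, and for them the convergence is
uniform. Since $\sup_R[T_Rf]\le[T^*f]$, Theorem~\ref{main} extends the conclusion to
all $f$. For $p\ge2$, H\"older's inequality gives $L^p\subset\LL p$.
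\end{proof}

We turn to the supremum of the full partial integrals. The Rademacher--Menshov
argument, on which \eqref{logsob} also rests, is needed only for $R|x|$ between two
powers of the degree.

\begin{theorem}\label{pointwise}
For $n\ge2$ and $f\in L^2(\R^n)$,
\[
\Big\|\sup_{R>0}|T_Rf|\Big\|_2^2\lesssim\sum_{k\ge0}\log^2(2+k)\,\|f_k\|_2^2 .
\]
If the right side is finite, then $T_Rf\to f$ almost everywhere as $R\to\infty$.
\end{theorem}

\begin{proof}
We may assume that only finitely many $f_k$ are nonzero. Put
$U_k(t)=\sqrt t\,J_{\nu_k}(t)$. Then
\[
r^{(n-1)/2}\,T_Rf(r\theta)=\int_0^R\sum_kU_k(r\rho)\,a_k(\rho,\theta)\,d\rho ,
\]
where $a_k(\cdot,\theta)$ is the Hankel transform of $r^{(n-1)/2}f_k(r\theta)$. So
$a_k(\rho,\cdot)$ is a spherical harmonic of degree $k$, and
$\|a_k\|_{L^2(d\rho\,d\theta)}=\|f_k\|_2$. The three parts of Lemma~\ref{bessel}
give, respectively,
\begin{align}
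&\textstyle\int_0^tU_k^2\lesssim t&&(t>0),\label{U1}\\
&|U_k(t)|\lesssim(1+t)^{-3/4}&&(t\le\nu_k/2),\label{U2}\\
&\big|U_k(t)-\sqrt{2/\pi}\cos(t-\gamma_k)\big|\lesssim(1+\nu_k)^2/t
&&(t\ge2+2\nu_k),\label{U3}
\end{align}
for suitable real numbers $\gamma_k$. In \eqref{U3} we used
$\frac d{dt}\phi(t^2)=1+O(\nu_k^2/t^2)$.

Observe also that if $|e_k(t)|\le(1+t)^{-3/4}$ for all $k$, then
\begin{equation}\label{schur}
\Big\|\int_0^\infty\Big|\sum_ke_k(r\rho)a_k(\rho,\theta)\Big|\,d\rho\,
\Big\|_{L^2(dr\,d\theta)}\lesssim\|f\|_2 .
\end{equation}
This follows from Minkowski's inequality and orthogonality in $\theta$, together
with Schur's test, since $\int_0^\infty(1+t)^{-3/4}t^{-1/2}dt<\infty$.

Suppose that $f$ contains only degrees $Q\le k<Q^2$, where $Q\ge n$, and put
$N=Q^{16}$. We consider three ranges of $R$.

\medskip
\noindent{\bf Case 1:} $R|x|\le Q/2$.

By \eqref{U2} and \eqref{schur}, the supremum over this range has $L^2$ norm
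$O(\|f\|_2)$.

\medskip
\noindent{\bf Case 2:} $R|x|\ge N$.

The function $T_{N/|x|}f(x)$ has $L^2$ norm at most $\|T^*f\|_2\lesssim\|f\|_2$,
because its radius depends only on $|x|$. In the remaining integral, over
$N/r\le\rho\le R$, the error in \eqref{U3} is $O((r\rho)^{-3/4})$ and is controlled
by \eqref{schur}. The cosines produce the integrals
\[
\int_{N/r}^Re^{\pm ir\rho}\sum_ke^{\mp i\gamma_k}a_k(\rho,\theta)\,d\rho ,
\]
to which the Carleson--Hunt theorem applies for each fixed $\theta$. So this
supremum also has norm $O(\|f\|_2)$.

\medskip
\noindent{\bf Case 3:} $Q/2\le R|x|\le N$.

Let $L=\lceil\log_2N\rceil$. Let $\mathcal I_l$ be the family obtained by cutting
every $[2^i,2^{i+1})$ into $2^l$ equal intervals, and let $T_I$ have multiplier
$\chi_I(|\xi|)$. If $2^i\le R<2^{i+1}$, then $[2^i,R)$ is the disjoint union of at
most one interval from each of $\mathcal I_1,\dots,\mathcal I_L$ and a subinterval
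$I'$ of some $I\in\mathcal I_L$. Hence
\[
|T_Rf|\le\sup_i|T_{2^i}f|+\sum_{l=1}^L\Big(\sum_{I\in\mathcal I_l}|T_If|^2\Big)^{1/2}
+|T_{I'}f| .
\]
The lacunary supremum is bounded on $L^2$. Indeed, with a smooth cutoff it is
dominated by the Hardy--Littlewood maximal function, and the differences form a
square function. Each of the $L$ terms in the sum has norm $\|f\|_2$. Finally,
$r\le N2^{-i}\le1/|I|$, so
\[
r^{n-1}|T_{I'}f(r\theta)|^2\le\sum_{I\in\mathcal I_L}\chi_{\{r\le1/|I|\}}\,|I|
\int_I\Big|\sum_kU_k(r\rho)a_k(\rho,\theta)\Big|^2d\rho .
\]
The right side does not depend on $R$. By orthogonality and \eqref{U1}, its integral
in $\theta$ and $r$ is $O(\|f\|_2^2)$. Thus the supremum over this range has norm
$O(\log Q\,\|f\|_2)$.

\medskip

For general $f$, put $Q_m=n^{2^m}$ and $f^{(m)}=\sum_{Q_m\le k<Q_{m+1}}f_k$ for
$m\ge0$. The degrees $k<n$ contribute at most $\sqrt n\,T^*f$. A given value of
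$R|x|$ lies in at most five of the ranges $[Q_m/2,Q_m^{16}]$. Therefore the suprema
of Case 3 can be summed in $\ell^2$, while those of Cases 1 and 2 are summed in
$\ell^1$:
\[
\Big\|\sup_R|T_Rf|\Big\|_2\lesssim\|f\|_2+\sum_m\|f^{(m)}\|_2
+\Big(\sum_m4^m\|f^{(m)}\|_2^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality the last term controls the middle one. Since
$2^m\approx\log(2+k)$ for $Q_m\le k<Q_{m+1}$, the estimate follows. Convergence
follows because functions with compactly supported Fourier transform are dense for
the norm on the right side of the theorem.
\end{proof}

To compare this with \eqref{logsob}, let $f$ have compact support, and let $\varphi$
be a smooth radial cutoff equal to $1$ on that support. Write
$f=\varphi T_Qf+\varphi(f-T_Qf)$. The angular gradient of the first term has $L^2$
norm $O_\varphi(\|\nabla T_Qf\|_2)$, so
\[
\sum_{k\ge Q}\|f_k\|_2^2\lesssim_\varphi\int\min(1,|\xi|^2/Q^2)\,|\widehat f(\xi)|^2d\xi .
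\]
Multiplying by $Q^{-1}\log Q$ and summing over the integers $Q\ge2$ shows that
\eqref{logsob} implies the hypothesis of Theorem~\ref{pointwise}. The converse
fails, since every radial $f\in L^2$ satisfies that hypothesis.

\section{Appendix: Remarks on maximal functions and weights}

We collect the elementary estimates used in Section~3. They rely on the
Fefferman--Stein inequality $\int(Mg)^2w\lesssim\int|g|^2Mw$, and on the theorem of
Coifman and Rochberg that $(M\chi_A)^{1/2}\in A_1$ with an absolute constant
whenever $|A|>0$. Both can be found in \cite{GR}. Weights of this type also play a
central role in \cite{Co2}.

\begin{lemma}\label{sets}
Let $E,F,\eps$ satisfy \eqref{apart}.
\begin{itemize}
\item[(i)] $\|M_lg\|_2\lesssim2^{l/2}\|g\|_2$ for every $g$.
\item[(ii)] $\|Mg\|_{L^2(E)}\lesssim\eps^{1/2}\|g\|_2$ if $g$ is supported in $F$.
\item[(iii)] $\|\mathcal Cg\|_{L^2(E)}\lesssim\eps^{1/4}\|g\|_2$ if $g$ is supported
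in $F$.
\end{itemize}
\end{lemma}

\begin{proof}
By Marcinkiewicz interpolation, a sublinear operator with weak $(1,1)$ constant $A$
and $L^\infty$ norm $B$ has $L^2$ norm $O(\sqrt{AB})$. For $M_l$ we have
$A\lesssim2^l$ and $B\le1$, which gives (i).

For the other parts we may assume that $E$ and $F$ have positive measure. Suppose
that $M\chi_F\le\eps$ on $E$. The operator $g\mapsto\chi_EM(\chi_Fg)$ has
$A\lesssim1$ and $B\le\eps$, which gives (ii). The weight $w=(M\chi_F)^{-1/2}$ is in
$A_2$ with an absolute constant. It equals $1$ almost everywhere on $F$ and is at
least $\eps^{-1/2}$ on $E$. So Theorem~\ref{carleson} gives (iii).

Suppose instead that $M\chi_E\le\eps$ on $F$. Then (ii) is the Fefferman--Stein
inequality with $w=\chi_E$, and (iii) is Theorem~\ref{carleson} with
$w=(M\chi_E)^{1/2}$.
\end{proof}

\begin{lemma}\label{level}
Let $d\mu=\frac12s^{(n-2)/2}ds$ with $n\ge2$. For measurable $A\subset(0,\infty)$ and
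$\eps>0$,
\[
\mu\{s>0:M\chi_A(s)>\eps\}\lesssim\eps^{-n/2}\mu(A).
\]
\end{lemma}

\begin{proof}
It suffices to consider intervals $I=(a,a+|I|)$ with $a\ge0$. Let
$\alpha=|A\cap I|/|I|$. The density of $\mu$ is nondecreasing, so
\[
\mu(A\cap I)\ge\frac{\alpha|I|}2\int_0^1\big(a+\alpha|I|t\big)^{(n-2)/2}dt
\ge\alpha^{n/2}\mu(I).
\]
Hence $(M\chi_A)^{n/2}\le M_\mu\chi_A$, where $M_\mu$ is the uncentred maximal
operator with respect to $\mu$. On the line, $M_\mu$ is of weak type $(1,1)$ for
every $\mu$, and the lemma follows.
\end{proof}

\end{document}
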